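# Planar domains with the same interior and exterior Steklov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bundrock, Girouard, Grebenkov, Levitin and Polterovich posed the problem of showing that the disk is the only planar domain whose interior and exterior Steklov spectra coincide. We show that this statement is false. There are uncountably many counterexamples with $C^{1,1/4}$ boundary, arbitrarily close to the disk. The statement is true, however, for smooth convex domains. For these we prove that the elastic energy of the boundary separates the regularised sums of the exterior and interior eigenvalues.

## §1. Introduction and main results

### §1.1. Statement of the problem

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain with connected exterior $\Omega^{\rm ext}=\mathbb R^2\setminus\overline\Omega$, and let $\nu$ be its outward normal. Consider the two Steklov problems
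$$
\begin{cases}\Delta u=0&\text{in }\Omega,\\ \partial_\nu u=\sigma u&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}\Delta u=0,\ u\text{ bounded}&\text{in }\Omega^{\rm ext},\\ -\partial_\nu u=\sigma u&\text{on }\partial\Omega.\end{cases}
$$
Each has a discrete spectrum $0=\sigma_1<\sigma_2\le\dots$, listed with multiplicities; see [1] for the exterior case. These are the spectra of the Dirichlet-to-Neumann maps $\Lambda^+$ and $\Lambda^-$ of the two sides of the boundary.

For the unit disk, both sequences equal $\lfloor k/2\rfloor$. Open problem 2.2 of [1] asks for a proof that the two spectra coincide only for disks.

### §1.2. Main results

Our first theorem settles this problem in the negative.

**Theorem 1.1.** *There is a continuum of pairwise non-congruent Jordan domains $\Omega$, with $C^{1,1/4}$ boundary of length $2\pi$, such that*
$$\sigma_k(\Omega)=\sigma_k(\Omega^{\rm ext})\qquad\text{for all }k\in\mathbb N .$$
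*Their boundaries can be taken arbitrarily close to the unit circle in $C^{1,1/4}$.*

For smooth convex domains the expected rigidity holds, as a consequence of a sharp inequality. Let $\kappa$ denote the curvature of the boundary.

**Theorem 1.2.** *Let $\Omega$ be a convex domain with $C^\infty$ boundary of length $2\pi$. Then*
$$
\sum_{k\ge1}\big(\sigma_k(\Omega^{\rm ext})-\lfloor k/2\rfloor\big)\le\frac1{12\pi}\int_{\partial\Omega}(\kappa-1)^2\,ds\le\sum_{k\ge1}\big(\sigma_k(\Omega)-\lfloor k/2\rfloor\big),\tag{1.1}
$$
*and the first inequality is strict unless $\Omega$ is a disk.*

The series converge because their terms are $O(k^{-\infty})$, see [10].

**Corollary 1.3.** *A smooth bounded convex planar domain whose interior and exterior Steklov spectra coincide is a disk.*

**Remark 1.4.** Hu, Shi and Tang [5] recently used Sunada's method to construct non-congruent Steklov isospectral planar domains. In Theorem 1.1 the two isospectral domains must have the same boundary curve, and the construction is analytic rather than group-theoretic. Jollivet and Sharafutdinov [6] proved that the sums in (1.1) are non-negative. The second inequality in (1.1) strengthens their bound for convex domains.

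We do not settle the problem for smooth non-convex domains or for non-smooth convex ones.

### §1.3. Outline of the paper and discussion

Near the disk the eigenvalues come in pairs. In §2 we compare the interior and exterior pairs up to fifth-order errors. The gaps within the pairs are governed by the even Fourier modes of the boundary. The midpoints involve all modes, through an operator of Hilbert transform type which we invert in §3. Isospectrality then becomes one real equation for each mode.

The quadratic terms of these equations are positive, so they must be balanced by cubic terms. In §4 we do this by superposing infinitely many wave packets. Informally, the excess length of each packet acts as a boundary weight at lower frequencies, and this weight allows us to correct the errors of the previous packet. That oscillations of the boundary produce a weight is known from the work of Bucur and Nahon [2]. Correcting errors by ever finer corrugations goes back to Nash [9].

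Theorem 1.2 is proved in §5, which is independent of §§2–4.

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. We denote by $f_n$ the coefficient of $e^{ins}$ in $f(s)$, and by $G_{ab}$ that of $e^{i(as+bt)}$ in $G(s,t)$. Real and imaginary parts of kernels are taken pointwise.

## §2. The two spectra of a nearly circular curve

### §2.1. Admissible curves

Fix a large integer $N$ and put
$$
\varepsilon(n)=N^{-3/8}\Big(1+\frac{|n|}N\Big)^{-1/4},\quad \varepsilon_0=\varepsilon(0),\quad
\beta(n)=\frac{\varepsilon(n)}{(N+|n|)\log(N+|n|)},\quad B(n)=\frac{\beta(n)}{1\vee|n|}.
$$
Then $\beta*\beta\lesssim\varepsilon_0\beta$, and for $a\ge1$,
$$
\sum_m\beta(m)\Big(1\wedge\frac{|m|}a\Big)^{1/3}\lesssim\varepsilon(a),\qquad
\sum_m\frac{\beta(m)}{|m|+a}\lesssim\frac{\varepsilon_0}{N+a}\lesssim\varepsilon(a)^3.\tag{2.1}
$$

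A real $2\pi$-periodic function $\psi$ is *admissible* if $\psi_0=\psi_{\pm1}=0$ and
$$|\psi_n|\le\beta(n)\,(1\wedge\varepsilon_0|n|).$$
Set $\varphi=\psi+\xi$, where $\xi_0=0$ and $\xi_n=i(\psi^2)_n/(2n)$ for $|n|\ge2$. Determine $\xi_{-1}=\overline{\xi_1}$ from
$$i\xi_{-1}=-(e^{i\varphi}-1-i\varphi)_{-1}.$$
This equation is a contraction on $|\xi_1|\le\beta(0)$. We obtain $(e^{i\varphi})_{-1}=0$ and $|\xi_n|\lesssim\varepsilon_0\beta(n)/|n|$.

Hence
$$\gamma(s)=\sum_{n\ne-1}\frac{(e^{i\varphi})_n}{n+1}e^{i(n+1)s}$$
is a closed curve with unit tangent $ie^{i(s+\varphi)}$. Since $|\varphi_n|\lesssim N^{-1/8}|n|^{-5/4}$, it lies within $O(N^{-1/8})$ of $e^{is}$ in $C^{1,1/4}$. In particular it is a Jordan curve.

Let $\sigma_k^+$ and $\sigma_k^-$ be its interior and exterior eigenvalues. Put
$$
s_p^\pm(k)=(\sigma^\pm_{2k}-k)^p+(\sigma^\pm_{2k+1}-k)^p,\qquad
\Gamma_k=-\frac{s_2^+-s_2^-}{8k^2},\qquad
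\Delta_k=-\frac{s_1^+-s_1^-}{8k^2}-\frac{\Gamma_k}{2k}.
$$
The two spectra coincide if and only if $\Gamma_k=\Delta_k=0$ for all $k$.

Write $\kappa_n=in\psi_n$. For $n\ge2$ define
$$
f_n=\frac{|\kappa_n|^2}{n^2-1}+\operatorname{Re}\Big(\frac{\overline{\kappa_n}}2\sum_{p+q=n}\frac{\kappa_p\kappa_q}{(|p|\vee|q|)^2}\Big),\qquad x_n=-\frac{nf_n}{n^2-1}.\tag{2.2}
$$
For $p,q\ge1$ let $\mathcal X_{pq}=\operatorname{Re}(\overline{\kappa_{p+q}}\,\kappa_p\kappa_q)$. For $a,b\ge1$ and $n=a+b$ let
$$
r_{ab}=\frac{n^2}{2(n^2-1)}\sum_{\substack{p+q=n\\p,q\ge1}}\frac{\mathcal X_{pq}}{(p\wedge q)(p\vee q)^2}\Big(1-\frac{a\wedge b}{p\wedge q}\Big)_+ .
$$
Finally, set
$$
\tau(k,m)=\frac{2(m-k)_+}{m(2k-m)},\qquad \mathcal N_k=\sum_{b\ne k}\tau(k,k+b)\,r_{kb},\qquad \mathcal E(k)=\frac{\varepsilon(k)^5}{(N+k)^2}.
$$

**Proposition 2.1.** *If $N$ is large and $\psi$ is admissible, then $\sigma^\pm_{2k}$ and $\sigma^\pm_{2k+1}$ lie within $1/4$ of $k$, and*
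$$
\Gamma_k=x_{2k}+O(\mathcal E(k)),\qquad \Delta_k=\sum_{m\ne2k}\tau(k,m)x_m+\mathcal N_k+O(\mathcal E(k)).\tag{2.3}
$$
*Moreover,*
$$\prod_{k\ge1}\frac{\sigma^+_{2k}\sigma^+_{2k+1}}{\sigma^-_{2k}\sigma^-_{2k+1}}=1.\tag{2.4}$$

### §2.2. The layer kernels

Let $U_n$ be the uniform probability measure on $\{0,\dots,n\}$ for $n\ge0$, and on $\{n+1,\dots,-1\}$ for $n\le-2$. Let $U_{-1}$ be the unit mass at $0$. Define $(\mathcal Mf)_{ab}=f_{a+b}U_{a+b}(a)$. Summing geometric progressions gives
$$
L:=\log\frac{\gamma(s)-\gamma(t)}{e^{is}-e^{it}}=\log\mathcal M[e^{i\varphi}]=:P+iA,
$$
with $P$ and $A$ real and symmetric in $(s,t)$.

We say that a kernel $G$ has *order* $d$ if
$$|G_{ab}|\lesssim\varepsilon(|a|\wedge|b|)^{d-1}B(|a|\vee|b|)\qquad\text{for }ab\ne0.$$

**Lemma 2.2.** *Let $\nu=\nu_1*\dots*\nu_q$, $0\le q<r$, where each $\nu_i$ is $U_{m_i}$ or $\check U_{m_i}:=U_{-m_i}(-\,\cdot)$. Let $\delta$ be the difference of two uniform probability measures on intervals of integers, each with endpoints within $l\ge1$ of those of the segment between $0$ and $m$. If $a+b=m+\sum m_i$ and $100rl\le|a|\le|b|$, then*
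$$|\delta*\nu(a)|\lesssim r^2l/|ab|.$$

*Proof.* Write $a=X+\sum X_i$ with $X\in\operatorname{supp}\delta$ and $X_i\in\operatorname{supp}\nu_i$. Then $b=(m-X)+\sum(m_i-X_i)$. Both $|X_i|$ and $|m_i-X_i|$ are at most $|m_i|$, and $\|\nu_i\|_\infty\lesssim1/|m_i|$.

Suppose first that $|m|\ge|a|/(10r)$, so that $\|\delta\|_1\lesssim l/|m|$. If some $|m_i|\ge|b|/(10r)$, the claim follows. Otherwise $|m|\gtrsim|b|$, and $X$ is not within $l$ of $m$. Points $X$ farther than $l$ from $0$ have $|\delta(X)|\lesssim l/m^2$. The remaining points have total mass $O(l/|m|)$, and they contribute only if some $|m_i|\gtrsim|a|/r$. This proves the claim in the first case.

Now suppose that $|m|<|a|/(10r)$. We may assume $|m_1|\gtrsim|b|/r$. The two measures defining $\delta$ can be coupled with displacement $O(l)$, so $\|\delta*\nu_1\|_1\lesssim l/|m_1|$. Also, $\delta*\nu_1$ is supported within $|m|+l+1$ of $\{0,m_1\}$. A non-zero contribution therefore requires $|m_i|\gtrsim|a|/r$ for some $i\ge2$, and the claim follows again. ∎

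**Lemma 2.3.** *The kernel $A$ has order $1$, its part with $ab<0$ has order $3$, and $P$ has order $2$. For $a,b\ge1$ and $n=a+b$,*
$$
y_{ab}:=n^2\operatorname{Im}(P_{ab}\overline{A_{ab}})=x_n+r_{ab}+O\big(\varepsilon(a\wedge b)^3\beta(n)^2\big).\tag{2.5}
$$

*Proof.* We may assume $|a|\le|b|$.

*Step 1: higher-order terms.* The part of $L$ of degree $r$ in $\varphi$ is the cumulant
$$
L^{(r)}=\frac{i^r}{r!}\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\mathcal M[\varphi^{|I|}],
$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. Hence the coefficient $c$ of $\varphi_{n_1}\cdots\varphi_{n_r}$ in $L^{(r)}_{ab}$ is a combination of the values at $a$ of convolutions of the measures $U_{\sum_{i\in I}n_i}$. The total weight of this combination is at most $C^r$.

By the support properties used above, $|c|\le C^r/|b|$, and $c=0$ unless $\max|n_i|\ge|b|/r$. For $r\ge2$ the cumulant vanishes if one frequency is replaced by $0$. Subtracting this zero and applying Lemma 2.2, we obtain
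$$|c|\le C^r|b|^{-1}\big(1\wedge\min_i|n_i|/|a|\big).\tag{2.6}$$
Distribute the last factor among up to three frequencies other than the largest, and use (2.1). It follows that $L^{(r)}$ has order $r$ for $r\le3$, and that $\sum_{r\ge4}L^{(r)}$ has order $4$.

*Step 2: imaginary parts.* If $f$ is real, then $(\mathcal Mf)_{ab}=0$ for $ab<0$, while for $a,b\ge1$,
$$
(\operatorname{Re}\mathcal Mf)_{ab}=\frac{nf_n}{n^2-1},\qquad(\operatorname{Im}\mathcal Mf)_{ab}=\frac{if_n}{n^2-1}.\tag{2.7}
$$
Consider a product of two or three kernels $\mathcal Mf$, each with $f$ real and $|f_n|\lesssim\beta(n)$. We claim that its imaginary part has coefficients $O(\varepsilon_0B(b)/(N+|a|))$, and hence has order $4$.

Conjugating $\mathcal Mf$ replaces $U_n$ by $\check U_n$. For $|a|\ge N$ the claim therefore follows from Lemma 2.2 with $l=1$, on replacing one factor at a time.

For $|a|<N$ it suffices to estimate $G\operatorname{Im}\mathcal Mf$, where $|G_{jl}|\lesssim B(|j|\vee|l|)$ for all $j,l$. The terms in which $G$ has an index of size at least $|b|/2$ contribute $O(B(b)\varepsilon_0/N)$, since the coefficients of $\operatorname{Im}\mathcal Mf$ have absolute sum $O(\varepsilon_0/N)$.

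In the other terms, the coefficient of $\operatorname{Im}\mathcal Mf$ is $O(B(b)/|b|)$ off the axes and $O(B(b))$ on the axes. It multiplies, respectively, a sum of $|G_{jl}|$ over a square of side $|b|$, which is $O(|b|\beta(0))$, or a sum along a row or column, which is $O(\varepsilon_0/N)$. The claim follows.

*Step 3: main terms.* By Steps 1 and 2,
$$
\begin{aligned}
A&=\operatorname{Re}\mathcal M\varphi-\tfrac12\operatorname{Im}\mathcal M[\varphi^2]+(\text{order }3),\\
P&=-\operatorname{Im}\mathcal M\varphi+\operatorname{Re}L^{(2)}+\tfrac16\operatorname{Im}\mathcal M[\varphi^3]+(\text{order }4).
\end{aligned}
$$
Admissibility gives $\varepsilon_0^2|\psi_n|/n\lesssim\varepsilon(n)^3\beta(n)$. Together with (2.7), this proves the assertions about orders.

Now let $1\le a\le b$. By the choice of $\xi$,
$$A_{ab}=\frac{n\psi_n}{n^2-1}+(\text{order }3).$$
By (2.6), (2.1) and Step 2, we may replace $\operatorname{Re}L^{(2)}$ by $\frac12(\mathcal M\psi)^2-\frac12\operatorname{Re}\mathcal M[\psi^2]$, with an error of order $4$.

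For $p+q=n$ with $q\ge|p|\ge2$, counting lattice points gives
$$
U_p*U_q(a)=\frac1q\Big[1-\mathbf 1_{p>0}\Big(1-\frac ap\Big)_+\Big]+O\Big(\frac1{q(|p|+a)}\Big).
$$
By (2.1), the last term also produces an error of order $4$. The terms $-\operatorname{Im}\mathcal M\xi$ and $-\frac12\operatorname{Re}\mathcal M[\psi^2]$ add up to exactly $-(\psi^2)_n/(2n)$. Consequently,
$$
P_{ab}=-\frac{i\psi_n}{n^2-1}+\frac1{2n}\sum\psi_p\psi_q\Big[\frac pq-\mathbf 1_{p>0}\frac nq\Big(1-\frac ap\Big)_+\Big]+O\Big(\frac{\varepsilon_0^2B(n)}n\Big)+(\text{order }4).
$$
The sum is over ordered pairs with sum $n$, and $q$ denotes the larger member of each pair. Multiplying by $n^2\overline{A_{ab}}$ and taking the imaginary part gives (2.5). ∎

### §2.3. Proof of Proposition 2.1

Let $S$ and $K$ be the single and double layer operators, with kernels $-\frac1{2\pi}\log|\gamma(s)-\gamma(t)|$ and $\frac1{2\pi}\partial_t\arg(\gamma(t)-\gamma(s))$. Green's formula gives
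$$(I\mp2K)u=2S\Lambda^\pm u\quad\text{modulo constants};$$
see [1, §4] and [8].

By Lemma 2.3, both operators are Hilbert–Schmidt on the mean-zero subspace of $H^{1/2}$, and $\|K\|\lesssim\varepsilon_0$ there. On this subspace $(\Lambda^\pm)^{-1}=(I\mp2K)^{-1}2S$. In Fourier coefficients the eigenvalue equation is
$$
(|j|-\sigma)u_j+\sum_{l\ne0}H^\pm_{jl}u_l=0\quad(j\ne0),\qquad H^\pm_{jl}=2|j|\big(\sigma P_{j,-l}\pm ilA_{j,-l}\big).
$$
The finite Fourier truncations of the two operators converge in norm, so their eigenvalues converge. We may therefore work with finite matrices, provided that the estimates are uniform.

Fix $k\ge1$ and put $w_j=|j|(k+|j|)/(1+||j|-k|)$. Splitting the sum at $|l|=n$ and treating $|l|\asymp k$ separately gives
$$
\sum_lw_l\,\varepsilon(|l|\wedge k)^dB(|l|\vee n)\lesssim\varepsilon(n)^{d+1}\qquad(1\le n\le k,\ 0\le d\le4).\tag{2.8}
$$

Let $\frac14\le|\sigma-k|\le\frac34$, and let $Z^\pm_{jl}=H^\pm_{jl}/(|j|-\sigma)$. After conjugation by $\operatorname{diag}(k+|j|)$, these entries are $O(w_jB(|j|\vee|l|))$. By (2.8), the spectral radius of $Z^\pm$ is $O(\varepsilon_0)$. The same holds for $|\sigma|\le\frac34$, with $k=1$.

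The argument principle now locates the eigenvalues as claimed. It also gives, for $p=1,2$,
$$
s_p^\pm(k)=-\frac p{2\pi i}\oint_{|\sigma-k|=1/2}(\sigma-k)^{p-1}\sum_{r\ge1}\frac{(-1)^{r-1}}r\operatorname{tr}(Z^\pm)^r\,d\sigma.\tag{2.9}
$$

Expand the traces as sums over closed loops of indices, with each step carrying a factor $P$ or $A$. Loops that avoid $\pm k$ are holomorphic inside the contour and contribute nothing. Only loops with an odd number of factors $A$ contribute to $s_p^+-s_p^-$. Those of length one cancel, because $A_{k,-k}=A_{-k,k}$.

Assign order $2$ to a step carrying $P$. Assign order $1$ to a step carrying $A$ if it changes the sign of the index, and order $3$ otherwise. A loop changes sign an even number of times. Hence every remaining loop has total order at least $5$, except for the loops of length two which change sign and carry one $P$ and one $A$.

To sum the loops, put $n=|j|\wedge k$ and note that
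$$
B(|j|\vee|l|)B(|l|\vee k)\le B(|j|\vee k)B(|l|\vee n),\qquad \varepsilon(|j|\wedge|l|)\le\varepsilon(n)+\varepsilon(|l|\wedge k).
$$
By (2.8) and induction, the paths from $j$ to $\pm k$ with $r$ steps of prescribed orders, and with intermediate weights $w_l$, sum to at most
$$C^r\varepsilon(n)^{d-1}B(|j|\vee k),$$
where $d$ is the total order. Powers of $\varepsilon(n)$ beyond the third are to be replaced by powers of $\varepsilon_0$. To close the loop, use $w_k=2k^2$ and
$$
\sum_jw_j\,\varepsilon(|j|\wedge k)^dB(|j|\vee k)^2\lesssim\frac{\varepsilon(k)^{d+2}}{(N+k)^2}\qquad(0\le d\le3).
$$
The extra powers of $\varepsilon_0$ make the sum over $r$ convergent. Thus the loops of order at least $5$ contribute $O(k^2\mathcal E(k))$. The same argument with order $3$ gives
$$|s_p^+-s_p^-|\lesssim k^2\varepsilon(k)^3/(N+k)^2.\tag{2.10}$$

The exceptional loops contribute
$$
8\sum_{a,b\ge1}\frac{\sigma ab}{a+b}\,\frac{y_{ab}}{(a-\sigma)(b-\sigma)}
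$$
to the difference of the two series in (2.9). Taking residues, we find
$$\Gamma_k=y_{kk}+O(\mathcal E(k)),\qquad\Delta_k=\sum_{b\ne k}\tau(k,k+b)y_{kb}+O(\mathcal E(k)).$$
Since $r_{kk}=0$, formula (2.3) follows from (2.5).

It remains to prove (2.4). For a smooth metric on the disk, the zeta-regularised determinant of the Dirichlet-to-Neumann map equals the boundary length [3], [4, Theorem 1.2]. By conformal invariance this applies to both sides of a smooth curve. For such a curve $\sigma_k^+-\sigma_k^-=O(k^{-\infty})$, so (2.4) holds whenever $\psi$ is a trigonometric polynomial.

In general, truncate the Fourier series of $\psi$. By (2.10), the logarithms of the factors in (2.4) have a summable majorant, so we may pass to the limit. ∎

### §2.4. An estimate for $\mathcal N$

For a sequence $h=(h_k)_{k\ge1}$, write
$$[h]_k=|h_k|+k^{-2}\Big|\sum_{l\le k}lh_l\Big|.$$
Let $p\le q$ and $n=p+q$. The quantity $\tau(k,n)\big(1-(k\wedge(n-k))/p\big)_+$ is $O(1/n)$ for $k<p$, is $O(p/n^2)$ for $q<k<n$, and vanishes otherwise. After multiplication by $k$ it is odd under $k\mapsto n-k$. Therefore
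$$
[\mathcal N]_k\lesssim\sum_{\substack{p\le q\\ n=p+q>k}}\frac{|\mathcal X_{pq}|}{n^3}\Big(\frac p{(k+p)^2}+\frac{\mathbf 1_{k>q}}n\Big).\tag{2.11}
$$

## §3. Inverting the equation for the midpoints

**Proposition 3.1.** *Let $\omega>0$ be such that $n^{0.1}\omega(n)$ is non-increasing and $n^{2.96}\omega(n)$ is non-decreasing. If $[h]_k\le\omega(k)$ for all $k$, then*
$$\sum_{m\ge3\ \mathrm{odd}}\tau(k,m)x_m=h_k\qquad(k\ge1)$$
*has a solution $x=T^{-1}h$ with $|x_m|\lesssim\omega(m)\log m$. The map $T^{-1}$ is continuous on this set of data with respect to termwise convergence.*

*Proof.* Write $m=2i+1$ and $n_i=m^3$. For a sequence $F$ with $F_0=0$, let
$$\partial_iF=\frac{F_{i+1}-F_i}{n_{i+1}-n_i},\qquad(\mathcal DF)_i=\partial_{i-1}F-\partial_iF.$$
The operator $\mathcal D$ is formally symmetric.

*Step 1: a maximum principle.* Since $\sum_kk\tau(k,m)=0$, we have
$$
F^j_i:=-\frac m2\sum_{k\le j}k\tau(k,m)=\sum_{k\le j}\frac{k(m-k)_+}{m-2k}=\sum_{k>j}\frac{k(m-k)_+}{2k-m}.
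$$
For $i\ge j$, each term of the first representation is positive, decreasing and convex in $m$. It is therefore convex in $m^3$.

For $i\le j$, each term of the second representation is non-negative and convex in $m^3$. Indeed, its derivative with respect to $m^3$ is $0$ for $m<k$, and is $k^2/(3m^2(2k-m)^2)$ for $k<m<2k$.

Hence $F^j\ge0$, and $a_{ij}:=(\mathcal DF^j)_i\le0$ for $i\ne j$.

Put $\bar y_i=\sum_{l\ge1}(n_{i\wedge l}-1)\omega(l)/l$. Then $\bar y_i\lesssim i^3\omega(i)$ and $(\mathcal D\bar y)_i=\omega(i)/i$. Summation by parts has no boundary term at infinity, because $F^j$ is bounded and $\partial_iF^j$ decays like $i^{-4}$. Since $F^j_i\ge j^2/2$ for $i\ge j$,
$$\sum_i\bar y_ia_{ij}=\sum_i\frac{\omega(i)}iF_i^j\gtrsim j^2\omega(j).$$

Thus $a_{jj}>0$, and a constant multiple of $\bar y$ is a supersolution of the system
$$\sum_iy_ia_{ij}=-\tfrac12\sum_{k\le j}kh_k.$$
Solve the $j$th equation for $y_j$ and iterate, starting from zero. The resulting Neumann series is dominated by $C\bar y$. It gives a solution with $|y_i|\lesssim i^3\omega(i)$, which depends continuously on $h$. Taking differences in $j$ yields
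$$h_k=\sum_iy_i\,\mathcal D[m\tau(k,m)]_i.\tag{3.1}$$
Set $x_m=m(\mathcal Dy)_i$.

*Step 2: the pointwise bound.* For bounded $m$ the required bound is immediate, so fix a large odd $m_0$. Choose a smooth cut-off $\eta$ supported in $[0.9,1.1]$ and equal to $1$ near $1$. Put $\lambda_k=\eta(2k/m_0)/(2k-m_0)$, so that $\sum|\lambda_k|\lesssim\log m_0$. Define $\Phi$ by
$$\sum_k\lambda_k\,m\tau(k,m)=\tfrac{\pi^2}4m_0\mathbf 1_{m=m_0}+\Phi(m).$$
By (3.1),
$$\tfrac{\pi^2}4x_{m_0}=\sum_k\lambda_kh_k-\sum_iy_i(\mathcal D\Phi)_i.$$
The first sum is $O(\omega(m_0)\log m_0)$. We split the second into three ranges.

For $m<0.7m_0$, each function $m\tau(k,m)$ with $\lambda_k\ne0$ vanishes for $m\le k$ and is convex in $m^3$. The sum of $|\mathcal D[m\tau(k,m)]|$ over this range is therefore bounded by the final slope, which is $O(m_0^{-3})$.

For $m>2m_0$, we have $|\mathcal D[m\tau(k,m)]|\lesssim m_0/m^5$. These two ranges together contribute $O(\omega(m_0)\log m_0)$.

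For $0.6m_0\le m\le3m_0$, use $m\tau(k,m)=m/(2k-m)-1$ and the identity
$$\sum_{k\in\mathbb Z}\frac1{(2k-m_0)(2k-m)}=\frac{\pi^2}4\mathbf 1_{m=m_0}.$$
With $g(x)=(1-\eta(x/m_0))/(x-m_0)$, they give
$$\Phi(m)=-\sum_k\lambda_k-m\sum_{l>0\ \mathrm{odd}}\frac{g(m+l)-g(m-l)}l.$$
As a function of real $m$, this satisfies $\Phi'=O(m_0^{-1})$ and $\Phi''=O(m_0^{-2})$. Hence $|\mathcal D\Phi|\lesssim m_0^{-4}$, and this range contributes $O(\omega(m_0))$.

We have proved that $|x_m|\lesssim\omega(m)\log m$. In particular $\partial_iy$ converges, and its limit is zero because $y_i=o(i^3)$. Summation by parts in (3.1) now shows that $x$ solves the equation. ∎

## §4. Construction of the counterexamples

### §4.1. Wave packets

Fix a large integer $J$. Below, $o(1)$ refers to $J\to\infty$, uniformly in all other indices. For $j\ge J$ put
$$M_j=2^{j^2},\qquad R_j=4^j,\qquad\delta_j=R_j^{-0.01},\qquad D_j=\delta_jM_j,\qquad N=M_J.$$
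Thus $M_{j+1}/M_j\asymp R_j=M_j^{o(1)}$ and $\log M_j\asymp j^2$.

Choose arbitrary $t_j\in\{1,2\}$ for $j>J$. Let $t\in[\frac14,1]$ be a parameter, and set
$$\mu_j=t_jN^{-1.8}(N/M_j)^{1.52}\quad(j>J),\qquad\mu_J=t\mu_{J+1}.$$
Let $S_j=\{n:|n-M_j|<D_j,\ 3\nmid n\}$ and $S=\bigcup S_j$. For $n>0$ define
$$u_n=\sum_j\bar u_j\big(1-|n-M_j|/D_j\big)_+,\qquad p_n=u_n/n^2,$$
where $\bar u_j>0$ is fixed by $\sum_{S_j}u_n^2=\mu_jM_j^2$.

Then $\bar u_j^2\asymp\mu_jM_j^2/D_j$ and $\sum_{S_j}u_n\asymp\bar u_jD_j$. Writing $\alpha_j=\sum_{i<j}\sum_{S_i}u_n$, we obtain
$$\varrho_j:=\frac{\alpha_j\bar u_j}{M_j^2\mu_{j+1}}\lesssim R_j^{0.78}.\tag{4.1}$$

Let $\chi(n)\in\{0,\pm1\}$ be congruent to $n$ modulo $3$, and put $v_n=\chi(n)u_{|n|}$. We look for $\psi$ in the form
$$\kappa_n=iv_n+e_n,\qquad e_{-n}=e_n\in\mathbb R,\qquad e_0=e_1=0.$$
Then (2.2) becomes
$$
f_n=V_ne_n+v_n\sum_{a+b=n}\frac{v_ae_b}{(|a|\vee|b|)^2}+\frac{v_n^2+e_n^2}{n^2-1}+\frac{e_n}2\sum_{a+b=n}\frac{e_ae_b}{(|a|\vee|b|)^2},\tag{4.2}
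$$
where
$$V_n=-\frac12\sum_{a+b=n}\frac{v_av_b}{(|a|\vee|b|)^2}.$$

The purpose of the factor $\chi$ is that there is no cancellation in $V_n$. All its non-zero terms are positive if $3\mid n$, and all are negative otherwise. In particular,
$$|V_n|\gtrsim\mu_j\qquad(2\le n\le D_j).\tag{4.3}$$

For $|n-M_j|\le2D_j$, the pairs contributing to $V_n$ either both come from one higher packet, or come from packet $j$ and a lower one. The tent profile is Lipschitz, and $\varrho_jM_{j-1}/D_j=o(1)$. Hence
$$|V_n|=(1+\mathbf 1_{3\mid n})\big((\tfrac12+o(1))\mu_{j+1}+\alpha_jp_n\big)\qquad(|n-M_j|\le2D_j).\tag{4.4}$$

### §4.2. The space of corrections

Define
$$
X_j=J\mu_{J+1}\Big(\frac N{M_j}\Big)^{0.85},\qquad
\omega(n)=\sum_{j\ge J}\frac{X_j}{M_j^2}\min\Big\{\Big(\frac{M_j}n\Big)^{0.1},\Big(\frac{M_j}n\Big)^{2.95}\Big\}.
$$
Let $G_n=n\omega(n)$ for $n\notin S$, and $G_n=X_j/D_j$ for $n\in S_j$. Summing the individual terms of $\omega$ gives $\omega(n)\asymp X_j/M_j^2$ for $n\asymp M_j$, and
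$$(N+k)^2\omega(k)\gtrsim R_j^{-0.1}X_j\quad(k\le3M_j),\qquad D_j^2\omega(D_j)\lesssim\delta_jX_j,\tag{4.5}$$
$$\sum_{n\le x}nG_n\lesssim x^3\omega(x),\qquad\sum_{n\le2D_j}nG_n\lesssim\delta_jD_jX_j,\tag{4.6}$$
$$(N+n)^{-o(1)}N^{-3.8}\le(1+n/N)^{2.85}\,\omega(n)\le(N+n)^{o(1)}N^{-3.7}.\tag{4.7}$$

Let $\mathcal C$ be the set of pairs $(e,t)$ with $t\in[\frac14,1]$ and
$$|V_ne_n|\le G_n\quad(n\notin S,\ n\ge2),\qquad|e_n|\le E_j:=\frac{X_j}{D_j\mu_{j+1}}\quad(n\in S_j).$$
In the coordinates $V_ne_n/G_n$, $e_n/E_j$ and $t$, this set is a product of compact intervals.

By (4.3) and (4.7), on $\mathcal C$ we have
$$|e_n|/n\lesssim\eta(n):=N^{-1.89}(1+n/N)^{-1.32}.\tag{4.8}$$
Also $\bar u_j\le M_j^{o(1)}N^{-0.4}(N/M_j)^{0.26}$. Thus every point of $\mathcal C$ gives an admissible $\psi$.

We now isolate the principal part of (4.2). For $n\notin S$ put $\mathcal L(e)_n=V_ne_n$. For $n\in S_j$ put
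$$\mathcal L(e)_n=-(\mathcal A_je)_n+K_j(e)\,u_np_n,$$
where
$$
(\mathcal A_je)_n=|V_n|e_n+u_n\sum_{\substack{|a|\in\bigcup_{i<j}S_i\\ n-a\in S_j}}\frac{u_{|a|}e_{n-a}}{(n-a)^2},\qquad
K_j(e)=1+\sum_{2\le b<D_j}2\cos\Big(\frac{2\pi b}3\Big)e_b.
$$

**Lemma 4.1.** *On $\mathcal C$ we have $f_n=\mathcal L(e)_n+O(J^{-2}G_n)$.*

*Proof.* The last term of (4.2) is $O(n(N+n)\eta(n)^3)$, and $e_n^2/(n^2-1)\lesssim\eta(n)^2$. Both are $O(J^{-2}n\omega(n))$, by (4.7) for $n\ge N$ and by $n\omega(n)\ge N^{-3.7-o(1)}$ for $n\le N$. This settles the case $n\notin S$.

Let $n\in S_j$. Replacing $v_n^2/(n^2-1)$ by $u_np_n$ costs $O(G_n/M_j^2)$. We split the second term of (4.2) according to the position of $a$.

*(a) $a\in S_j$ and $|b|<D_j$.* Here $v_a/a^2=\chi(n-b)p_{n-b}$, and
$$\chi(n)\big(\chi(n-b)+\chi(n+b)\big)=2\cos(2\pi b/3).$$
Replacing $p_{n\mp b}$ by $p_n$ therefore gives $(K_j-1)u_np_n$. Since $|e_b|\lesssim G_b/\mu_j$, the error is
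$$O\Big(D_j^{-2}\sum_{b<D_j}bG_b\Big)=O(\delta_jG_n)$$
by (4.6).

*(b) The other terms with $|a|\in S_j$.* Either $D_j\le|b|<2D_j$ or $|b-2M_j|<2D_j$. Put $\ell=2D_j-|b|$ or $\ell=2D_j-|b-2M_j|$, respectively. We claim that
$$u_nu_{|a|}\lesssim M_j^2|V_b|/(1+\ell).$$
For bounded $\ell$ this is clear. For large $\ell$, we have $u_nu_{|a|}\le\bar u_j^2\ell^2/D_j^2$, and $V_b$ contains $\gtrsim\ell$ terms with products of this size.

These terms therefore sum to $O\big((D_j\omega(D_j)+M_j\omega(M_j))\log M_j\big)$. By (4.5), this is $O(\delta_jG_n\log M_j)$.

*(c) $|a|\in S_i$ with $i<j$.* If $b\in S_j$, then $a\equiv-n\pmod3$, and these terms are the off-diagonal part of $-\mathcal A_je$. If $b\notin S$, then (4.4) gives $|V_b|\gtrsim\alpha_jp_n$. Such terms sum to $O(M_j\omega(M_j))=O(\delta_jG_n)$.

*(d) $|a|\in S_l$ with $l>j$.* Here $|e_b|\lesssim E_l$. By (4.1), these terms sum to at most a constant times
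$$\sum_{l>j}\frac{\bar u_j\bar u_lD_lE_l}{M_l^2}\lesssim\sum_{l>j}\frac{\varrho_lX_l}{D_j}\lesssim R_j^{-0.07}G_n.$$

Each of these errors is $O(J^{-2}G_n)$. ∎

**Lemma 4.2.** *On $\mathcal C$ we have $[\mathcal N]_k\lesssim\omega(k)/\log^2(N+k)$.*

*Proof.* We use (2.11), noting that
$$\mathcal X_{pq}=e_pv_qv_n+v_pe_qv_n-v_pv_qe_n+e_pe_qe_n.$$
By (4.8), the last term contributes $O\big((N+k)\eta(k)^3\log(N+k)\big)$, which suffices by (4.7). The other terms have $n\asymp M_j$ and $k\le3M_j$ for some $j$. There are three types.

*(a) $e_pv_qv_n$, with $q,n\in S_j$ and $p<2D_j$.* The definition of $\mathcal C$ gives $\sum_q|e_pv_qv_{p+q}|\lesssim M_j^2G_p$. If $q$ is restricted by $q<k<q+p$, this bound improves by the factor $p/D_j$. The contribution is therefore at most a constant times
$$
\frac1{M_j}\sum_{p<2D_j}\frac{pG_p}{(k+p)^2}+\frac1{D_jM_j^2}\sum_{p<2D_j}pG_p.
$$
By (4.6), the second term is $O(\delta_j\omega(k))$. The first is $O(\delta_j\omega(k))$ for $k\le2D_j$. For $k>2D_j$ it is
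$$O\big(D_j^3\omega(D_j)/(M_jk^2)\big)=O(\delta_j^{0.05}\omega(k)),$$
since $n^{2.95}\omega(n)$ is non-decreasing.

*(b) $p\in S_i$ with $i<j$, and one of $q,n$ in $S_j$.* The factor $e$ is $O(E_j)$, so the contribution is at most a constant times
$$
\frac{\varrho_jX_j}{R_j(N+k)^2}+\frac{\varrho_jX_jM_{j-1}}{D_jM_j^2}\lesssim R_j^{-0.12}\omega(k),
$$
by (4.1) and (4.5).

*(c) $v_pv_qe_n$, with $p,q\in S_j$.* The sum of their absolute values is at most a constant times
$$M_j^2\sum_{|n-2M_j|<2D_j}|V_ne_n|\lesssim\delta_jM_j^2X_j.$$
The contribution is $O(\delta_j\omega(k))$.

Finally, the sum of $\delta_j^{0.05}$ over $j\ge J$ with $3M_j\ge k$ is $O(\log^{-2}(N+k))$. ∎

### §4.3. Solving the principal part

The equation $\mathcal L(e)=h$ can be solved up to one scalar obstruction, which will be removed by the choice of $t$.

**Lemma 4.3.** *Suppose that $|h_n|\lesssim J^{-2}G_n$. There exist $e'$ and $\lambda$, depending continuously on $(h,t)$, such that $(e',t)\in\mathcal C$ and*
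$$\mathcal L(e')_n+\lambda\mathbf 1_{n\in S_J}u_np_n=h_n,\qquad\lambda=\frac1{2t}-1+o(1).$$

*Proof.* For $n\notin S$, put $e'_n=h_n/V_n$.

The off-diagonal row sums of $\mathcal A_j$ are at most $\alpha_jp_n+o(\mu_{j+1})$. By (4.4), $\mathcal A_j$ is diagonally dominant, and
$$\|\mathcal A_j^{-1}\|_{\ell^\infty\to\ell^\infty}\le3/\mu_{j+1}.$$
Let $\zeta^j=\mathcal A_j^{-1}(up)$, and compare it with
$$\zeta^0_n=\frac{u_np_n}{\frac12\mu_{j+1}+2\alpha_jp_n}.$$
This function has Lipschitz constant $O(\max\zeta^0/D_j)$. Using (4.4) and $\varrho_jM_{j-1}/D_j=o(1)$, we find $\mathcal A_j\zeta^0-up=o(\mu_{j+1}\max\zeta^0)$. Thus $\zeta^j=\zeta^0+o(\max\zeta^0)$.

Consequently, $z_j:=\sum_{S_j}\zeta^j_n$ satisfies
$$
z_j\asymp\frac{\mu_j}{(1+\varrho_j)\mu_{j+1}},\qquad\|\zeta^j\|_\infty\lesssim\frac{z_j}{D_j},\qquad z_J=2t+o(1).
$$
In particular, $z_j\gtrsim R_j^{0.74}$ for $j>J$.

On $S_j$ we must have
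$$e'=\widetilde K_j\zeta^j-\mathcal A_j^{-1}h,\tag{4.9}$$
where $K_j=K_j(e')$, $\widetilde K_j=K_j$ for $j>J$, and $\widetilde K_J=K_J+\lambda$. The definition of $K_j(e')$ then becomes the recursion
$$K_{j+1}=K_j-z_j\widetilde K_j+y_j,\tag{4.10}$$
in which
$$
y_j=\sum_{S_j}(\mathcal A_j^{-1}h)_n+\sum_{\substack{D_j\le b<D_{j+1}\\b\notin S}}2\cos\Big(\frac{2\pi b}3\Big)\frac{h_b}{V_b}.
$$
By (4.3), $y_j=O(J^{-2}X_j/\mu_{j+1})$. The initial value $K_J$ involves only frequencies outside $S$, and equals $1+O(1/J)$.

For $j>J$ we solve (4.10) backwards from infinity:
$$K_j=\sum_{l\ge j}(-1)^{l-j}y_l\prod_{i=j}^l(z_i-1)^{-1}.$$
The majorants of consecutive terms have ratio $O(R_l^{0.78-0.85})$. Hence the series converges, and
$$z_j|K_j|\lesssim J^{-2}X_j/\mu_{j+1}.$$
In particular $K_{J+1}=O(1/J)$.

Equation (4.10) with $j=J$ now determines $\widetilde K_J=1/(2t)+o(1)$, and hence $\lambda$. Define $e'$ on $S$ by (4.9). By induction, $K_j(e')=K_j$ for all $j$.

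For $j>J$, we have $|e'_n|\lesssim J^{-2}E_j$ on $S_j$. On $S_J$ we have $|e'_n|\lesssim1/D_J=E_J/J$. Thus $(e',t)\in\mathcal C$. Continuity follows from the uniform convergence of the series. ∎

### §4.4. Proof of Theorem 1.1

Given $(e,t)\in\mathcal C$, write (2.3) as
$$\Gamma_k=x_{2k}+g_k,\qquad\Delta_k=\sum_{m\ne2k}\tau(k,m)x_m+\mathcal N_k+d_k,$$
where $g_k,d_k=O(\mathcal E(k))$. Put $x^*_{2k}=-g_k$ and
$$
d'_k=d_k+\sum_{m\ne2k\ \mathrm{even}}\tau(k,m)x_m^*-c\,\mathbf 1_{k\le N},
$$
with the constant $c$ chosen so that $\sum_kkd'_k=0$.

Since $\mathcal E(k)=N^{-3.875}(1+k/N)^{-3.25}$, we have $|d_k'|\lesssim\mathcal E(k)\log(N+k)$. The same bound holds for $[d']_k$; for $k\ge N$, use the vanishing of the sum.

By (4.7) and Lemma 4.2, Proposition 3.1 applies to $-\mathcal N-d'$, with a constant multiple of the weight $\omega(k)/\log^2(N+k)$. Define $x^*$ on the odd integers to be $T^{-1}(-\mathcal N-d')$, and let $f_n^*=-(n^2-1)x_n^*/n$. Then $|f_n^*|\lesssim J^{-2}G_n$ for all $n\ge2$.

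By Lemma 4.1, we may apply Lemma 4.3 to
$$h=f^*-f+\mathcal L(e).$$
Let $(e',\lambda)$ be the result, and let $t'$ be the point of $[\frac14,1]$ nearest to $t+\lambda$. In the product coordinates of $\mathcal C$, the pair consisting of the coordinates of $e'$ and the number $t'$ defines a map $\mathcal C\to\mathcal C$.

This map is continuous. Indeed, termwise convergence in $\mathcal C$ implies norm convergence of the layer operators, and hence convergence of each eigenvalue. All the other series involved have fixed summable majorants. By the Schauder–Tychonoff theorem, the map has a fixed point.

We have $\lambda>0$ when $t=\frac14$, and $\lambda<0$ when $t=1$. At the fixed point, $t$ is therefore interior and $\lambda=0$. It follows that $f=f^*$ and $x=x^*$, so that
$$\Gamma_k=0,\qquad\Delta_k=c\,\mathbf 1_{k\le N}.$$

It remains to show that $c=0$. We have
$$\sigma^\pm_{2k}\sigma^\pm_{2k+1}=k^2+ks_1^\pm+\tfrac12\big((s_1^\pm)^2-s_2^\pm\big),$$
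and the right-hand side is strictly increasing in $s_1^\pm\in[-\frac12,\frac12]$. The factors in (2.4) with $k>N$ equal $1$. If $c\ne0$, those with $k\le N$ all lie strictly on the same side of $1$, which is impossible. Thus $c=0$, and the two spectra coincide.

Finally, the numbers $|\varphi_n|$ are invariants of congruence, and they vanish for the circle. By (4.8),
$$|\varphi_{M_j}|=(1+o(1))\,\bar u_j/M_j,$$
and $\bar u_j$ is proportional to $\sqrt{t_j}$ for $j>J$. Different sequences $(t_j)$ therefore give non-congruent domains, none of which is a disk. Their boundaries approach the circle in $C^{1,1/4}$ as $J\to\infty$. ∎

## §5. Convex domains

In this section the notation of §§2–4 is no longer in force.

### §5.1. The regularised trace

Let $\theta_+(s)$ and $\theta_-(s)$ be the increasing boundary correspondences of conformal maps of $\Omega$ and $\Omega^{\rm ext}$ onto the interior and exterior of the unit disk, the latter fixing infinity. Put
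$$E_\pm=\int_{\partial\Omega}\Big((\theta_\pm''/\theta_\pm')^2-\theta_\pm'^2\Big)ds,\qquad G_\pm=\int_{\partial\Omega}\kappa^2ds-E_\pm.$$

Suppose that the boundary has length $2\pi$. By [6, Lemma 2.2], the operator $\Lambda^\pm-|d/ds|$ is smoothing, and its trace is the corresponding sum in (1.1). Its kernel is
$$-\frac1{4\pi}\bigg(\frac{\theta'(s)\theta'(t)}{\sin^2\frac{\theta(s)-\theta(t)}2}-\frac1{\sin^2\frac{s-t}2}\bigg),\qquad\theta=\theta_\pm.$$
On the diagonal this equals $-\frac1{6\pi}(S_\theta+\frac12\theta'^2-\frac12)$, where $S$ denotes the Schwarzian derivative. The trace is therefore $(E_\pm+2\pi)/(12\pi)$, a formula due to Jollivet and Sharafutdinov.

Thus Theorem 1.2 follows from the next statement.

**Proposition 5.1.** *For a smooth convex domain of perimeter $L$,*
$$G_+\le8\pi^2/L\le G_-,$$
*and the second inequality is strict unless the domain is a disk.*

### §5.2. The exterior inequality

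Let $g$ map $\{|z|>1\}$ conformally onto $\Omega^{\rm ext}$, fixing infinity, and put $u(\tau,\theta)=\log|g'(e^{\tau+i\theta})|$. This function is harmonic, and its gradient decays exponentially as $\tau\to\infty$.

At $\tau=0$ we have $1+u_\tau=\kappa e^u\ge0$. By the maximum principle, $1+u_\tau\ge0$ everywhere. Moreover,
$$G_-=\int_{\tau=0}e^{-u}\big(2+2u_\tau+u_\tau^2-u_\theta^2\big)\,d\theta.$$
Harmonicity and integration by parts in $\theta$ give
$$
\frac d{d\tau}\int e^{-u}\big(2u_\tau+u_\tau^2-u_\theta^2\big)d\theta=-\int e^{-u}|\nabla u|^2(2+u_\tau)\,d\theta\le0.
$$
Integrating in $\tau$ and applying the Cauchy–Schwarz inequality, we obtain
$$G_-\ge2\int_{\tau=0}e^{-u}d\theta\ge8\pi^2/L.$$
Equality forces $u$ to be constant, and then $\Omega$ is a disk. ∎

### §5.3. The interior inequality

The images of smaller disks under a Riemann map have positive curvature and converge smoothly to $\Omega$. We may therefore assume that $\kappa>0$.

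Let $F$ map $\Omega$ conformally onto the unit disk, and let $R=(1-|F|^2)/|F'|$ be the conformal radius. Put
$$w=-R_{\bar z},\qquad t=|w|^2,\qquad A=-R_{z\bar z},\qquad q=\tfrac12S_F.$$
Direct differentiation gives $R_{zz}=-Rq$ and $RA=1-t$, and hence
$$w_z=A,\qquad\bar w_z=Rq,\qquad A_z=-wq,\qquad t_z=A\bar w+Rwq.\tag{5.1}$$
On the boundary, $w=\nu$, $t=1$ and $A=\kappa$.

*Step 1: consequences of convexity.* The concavity of $R$ is classical, see [7]; we recall the argument in the strict form that we need. Let $f$ be a Riemann map onto $\Omega$, and write
$$1+\frac{zf''}{f'}=\frac{1+h}{1-h},\qquad h=c_1z+c_2z^2+\dotsb.$$
Convexity gives $|h|<1$. The function $h$ is not a finite Blaschke product, since the left-hand side is bounded. The Schwarz–Pick lemma therefore gives $|c_2|<1-|c_1|^2$.

At the point $f(0)$, which is arbitrary, we have $|w|=|c_1|$ and $R^2|q|=|c_2|$. Hence $R|q|<A$ throughout $\Omega$. Thus $R$ is strictly concave and has a unique critical point $z_0$. Put $\rho=R(z_0)=1/A(z_0)$.

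The function $A/R$ tends to $+\infty$ at the boundary. Its derivative
$$(A/R)_z=(A\bar w-Rwq)/R^2$$
vanishes only where $w=0$. Its minimum is therefore attained at $z_0$, which gives
$$A/R\ge\rho^{-2},\qquad\text{that is,}\qquad A^2\ge(1-t)/\rho^2.\tag{5.2}$$

*Step 2: integral identities.* We use the divergence theorem in the form
$$\int_{\partial\Omega}\operatorname{Re}(\Theta\bar\nu)\,ds=2\int_\Omega\operatorname{Re}\Theta_z.$$
If $\gamma$ is the arc length parametrisation of the boundary, the chain rule for the Schwarzian gives
$$2q\gamma'^2+i\kappa'+\tfrac12\kappa^2=S_{\theta_+}+\tfrac12\theta_+'^2.$$
Since $\gamma'^2=-\nu^2$, the choice $\Theta=\bar q\bar w$ yields
$$E_++\int_{\partial\Omega}\kappa^2ds=8\int_\Omega R|q|^2.\tag{5.3}$$

Next, for $k\in\{0,2\}$, take
$$\Theta=\frac{A^kw}t+A^{k-2}\Big((k-1)\log t+1-\frac1t\Big)\bar q\bar w.$$
By (5.1), the terms containing $\operatorname{Re}(qw^2)$ cancel in $\operatorname{Re}\Theta_z$, leaving
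$$\operatorname{Re}\Theta_z=(k-1)|q|^2A^{k-3}\big[(1-(k-1)t)\log t+2(1-t)\big].$$
On the boundary, $\operatorname{Re}(\Theta\bar\nu)=\kappa^k$.

Near $z_0$, with $\zeta=z-z_0$, we have $w=A\zeta+R\bar q\bar\zeta+O(|\zeta|^2)$, the coefficients being evaluated at $z_0$. Since $R|q|<A$, the integrals $\oint dz/w$ and $\oint dz/\bar w$ over small circles about $z_0$ tend to $2\pi i/A(z_0)$ and $0$. The flux of $\Theta$ from $z_0$ is thus $2\pi\rho^{1-k}$. We obtain
$$\int_{\partial\Omega}\kappa^2ds=\frac{2\pi}\rho+2\int_\Omega R|q|^2(2+\log t),\tag{5.4}$$
$$L=2\pi\rho+2\int_\Omega\frac{|q|^2}{A^3}\Big[(1+t)\log\frac1t-2(1-t)\Big].\tag{5.5}$$

*Step 3: conclusion.* Put $I=\int_\Omega R|q|^2\log(1/t)$. By (5.3) and (5.4),
$$G_+=4\pi/\rho-4I.$$

The bracket in (5.5) is non-negative. It is also at most $(1-t)^2\log(1/t)$. Indeed, this bound is equivalent to $t(3-t)\log(1/t)\le2(1-t)$, which follows from $\log(1/t)\le(1-t)/\sqrt t$ and $\sqrt t\,(3-t)\le2$.

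By (5.2), $A^{-3}\le\rho^2R/(1-t)^2$. Hence (5.5) gives $L-2\pi\rho\le2\rho^2I$, and so
$$G_+\le\frac{8\pi}\rho-\frac{2L}{\rho^2}\le\frac{8\pi^2}L.$$
This proves Proposition 5.1 and Theorem 1.2. Corollary 1.3 follows by scaling. ∎
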